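\documentclass[11pt]{article}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\CR}{\operatorname{CR}}
\newcommand{\Cr}{C^{\mathrm{rand}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Unconditional Bounds for Shoreline Search\\ with Several Searchers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A team of $k$ unit-speed searchers leaves the origin of $\R^d$, and one of them
has to reach a hyperplane about which nothing is known. We bound the optimal
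competitive ratio for all $k$ and $d$, with no restriction on the paths.
Moving along straight rays is exactly optimal whenever it achieves a ratio of
at most $2$; in each dimension this covers all but finitely many $k$. It is
asymptotically optimal as soon as $k/d\to\infty$. For every $k$ and $d$ we
determine both the deterministic and the randomized ratio up to absolute
factors. For two searchers in the plane, the one deterministic planar case
still open, we raise the lower bound from $3.2556\ldots$ to $14/3$. The
conjectured value $5.2644\ldots$ is not reached.
\end{abstract}

\noindent\textbf{MSC 2020:} 90B40, 68W27, 52A40, 52C17.\quad
\textbf{Keywords:} shoreline search, hyperplane search, competitive ratio,
sphere covering, lower bound.

\section{Introduction}

A team of searchers looks for a hyperplane whose normal and distance are both
hidden. Its cost is the first time at which some member is on the hyperplane,
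divided by that distance. We write $C(k,d)$ for the best worst-case cost of $k$
searchers in $\R^d$, and $\Cr(k,d)$ for its randomized analogue. We write
$S(k,d)$ for the best cost when every searcher follows a straight ray. When it
is finite, $S(k,d)$ is the secant of the least angular radius of $k$ equal caps
covering $\Sp^{d-1}$.

For one searcher in the plane, Temerev proved $C(1,2)>12.5937$ \cite{tem1}. He
then showed, with computer assistance, that the logarithmic spiral of
\cite{bcr} is optimal \cite{tem2}. For $k\ge3$ one has
$C(k,2)=\sec(\pi/k)$, by Acharjee, Georgiou, Kundu and Srinivasan \cite{agks}
for $k\ge4$ and by Dobrev, Kr\'alovi\v{c} and Pardubsk\'a \cite{dkp} for $k=3$.
For two searchers, a pair of opposite spirals has ratio $5.2644\ldots$
\cite{bs} and is conjectured to be optimal. The best previous lower bound,
$1+\sqrt3+\pi/6=3.2556\ldots$, is the optimum when the distance is known
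\cite{dkp}. In higher dimensions $C(1,d)$ has order $d^{3/2}$. The upper bound
is in \cite{ahks}, and the lower bound follows from an argument of Nazarov
\cite{gw}; see also \cite{bkk}. We know of no earlier results for teams with
arbitrary paths when $d\ge3$.

Below, $\asymp$ means equality up to absolute factors.

\begin{theorem}[all teams, all dimensions]\label{thm:all}
Let $d\ge2$ and $k\ge1$.
\begin{enumerate}
\item[(a)] $C(k,d)\ge\min\{S(k,d),2\}$. In particular $C(k,d)=S(k,d)$ whenever
$S(k,d)\le2$.
\item[(b)] As $k/d\to\infty$, uniformly in $d$,
\[
 C(k,d)\sim S(k,d)\sim\bigl(1-(d/k)^{2/d}\bigr)^{-1/2}.
\]
\item[(c)] For all $k$ and $d$,
\[
 C(k,d)\asymp 1+\sqrt{\frac{d}{\log(2+k/d)}}+\frac{d^{3/2}}{k}.
\]
\end{enumerate}
\end{theorem}

Part (a) turns optimal sphere coverings into optimal search strategies. The
coverings of Fejes T\'oth \cite{ft} and of Dalla, Larman, Mani-Levitska and
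Zong \cite{dlmz} give
\[
 C(6,3)=\sqrt3,\qquad C(12,3)=\sqrt{15-6\sqrt5},\qquad C(8,4)=2.
\]

\begin{theorem}[two searchers]\label{thm:two}
Every deterministic strategy for two searchers in the plane has competitive
ratio at least $14/3$.
\end{theorem}

\begin{theorem}[randomized teams]\label{thm:rand}
For $k\ge3$,
\[
 \Cr(k,2)=\frac k\pi\log\tan\Bigl(\frac\pi4+\frac\pi{2k}\Bigr).
\]
For all $k\ge1$ and $d\ge2$, $\Cr(k,d)\asymp1+\sqrt{d/\log(2k)}$.
\end{theorem}

Two natural goals are not achieved. We do not prove the optimality of the
double spiral. When $k=O(d)$ and $S(k,d)>2$, we find $C(k,d)$ in general only
up to a constant factor. In particular we do not decide, for $d\ge5$, whether
curved paths can help $2d$ searchers; the corresponding question for rays is
Zong's problem, for which see \cite{ivanov}.

Theorem~\ref{thm:all}(a) rests on a dimension-free lemma: all hyperplanes
tangent to the unit ball that a path of length $L<2$ reaches are also reached
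by one segment of length $L$. For parts (b) and (c), the bounds on $S(k,d)$ are
essentially known \cite{gluskin,bw,jm}, and the point is that bending does not
help. Here we adapt Nazarov's method of cutting a curve into pieces and
estimating a Gaussian measure \cite{gw}.

Theorem~\ref{thm:two} is proved by showing that one searcher, averaged over
scales, finds less than half of the lines in time. We take from \cite{tem2}
the unfolding of the polar angle and the monotonicity of the point that is
extreme in a given direction. The new steps are to truncate that point at a
fixed angular lag, and to compare each direction with the one a quarter turn
behind it. They reduce the problem to two elementary inequalities in one
variable, and no computer-assisted result is used.

\section{The search problem and a single deadline}

A \emph{strategy} consists of $1$-Lipschitz paths
$\gamma_1,\dots,\gamma_k:[0,\infty)\to\R^d$ with $\gamma_j(0)=0$. Fix $r_0>0$.
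For $u\in\Sp^{d-1}$ and $r\ge r_0$ put
\[
 T(u,r)=\inf\bigl\{t:\max_j\ip{u}{\gamma_j(t)}\ge r\bigr\},
 \qquad \CR=\sup_{u,\,r\ge r_0}\frac{T(u,r)}r .
\]
Then $C(k,d)$ is the infimum of $\CR$, and $S(k,d)$ is the same infimum over
strategies $\gamma_j(t)=tv_j$. The quantity $\Cr(k,d)$ is the infimum of
$\sup_{u,r}\E\,T(u,r)/r$ over random strategies.

A path \emph{reaches} $u\in\Sp^{d-1}$ if it contains a point $p$ with
$\ip up\ge1$. Let $D(k,d)$ be the infimum of all $L$ such that $k$ paths from
the origin, each of length at most $L$, together reach every $u$. Looking only
at the distance $r_0$ and rescaling, we get
\begin{equation}\label{eq:chain}
 1\le D(k,d)\le C(k,d)\le S(k,d).
\end{equation}
With $\sigma$ the uniform probability measure on the sphere, we also get
\begin{equation}\label{eq:yao}
 \Cr(k,d)\ge\inf\int_0^\infty\sigma\{u:T(u,r_0)>Lr_0\}\,dL,
\end{equation}
where the infimum is over deterministic strategies.

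We shall use one simple strategy. Give a searcher $m$ coordinate axes. In round
$i\in\mathbb Z$ it visits the $2m$ points at distance $2^i$ on these axes,
returning to the origin after each. Round $i$ ends at time $8m2^i$. Hence
\begin{equation}\label{eq:doubling}
 T(u,r)\le\frac{16mr}{\max_l|u_l|},
\end{equation}
where $l$ ranges over the axes assigned to the team and each searcher has at
most $m$ of them.

\section{Straightening a short path}

\begin{lemma}[straightening]\label{lem:straight}
Let $\gamma$ be a path in $\R^d$ from the origin, of length at most $L<2$.
There is a unit vector $v$ such that $\ip uv\ge1/L$ for every $u$ reached by
$\gamma$.
\end{lemma}

\begin{proof}
The set $U$ of reached directions is compact, and we may assume it is nonempty.
Let $w$ be the point of $\conv U$ nearest to the origin, and put $a=|w|$. Then
$\ip uw\ge a^2$ on $U$, so it suffices to prove $a\ge1/L$ and take $v=w/a$.

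Write $w=\sum_{i=1}^np_iu_i$ with $u_i\in U$, $p_i>0$ and $\sum p_i=1$.
Necessarily $\ip{u_i}w=a^2$ for every $i$. Number the $u_i$ so that
$\ip{u_i}{\gamma(t_i)}\ge1$ for some $0=t_0\le t_1\le\dots\le t_n$. With
$w_m=\sum_{i\ge m}p_iu_i$, summation by parts gives
\[
 1\le\sum_ip_i\ip{u_i}{\gamma(t_i)}
 =\sum_m\ip{w_m}{\gamma(t_m)-\gamma(t_{m-1})}\le L\max_m|w_m|.
\]
Fix $m$ and let $q=\sum_{i<m}p_i$. If $q>1/2$, then $|w_m|\le1-q<1/2$. If
$q\le1/2$, we use $|w-w_m|\le q$ and $\ip{w-w_m}w=qa^2$ to get
\[
 |w_m|^2\le(1-2q)a^2+q^2\le(1-2q)a^2+2q\cdot\tfrac14\le\max\{a^2,\tfrac14\}.
\]
Thus $1\le L\max\{a,1/2\}$. Since $L<2$, this forces $a\ge1/L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}(a)]
Suppose $k$ paths of length at most $L<2$ reach every direction. The $k$ rays
given by Lemma~\ref{lem:straight} then have ratio at most $L$. So
$D(k,d)\ge\min\{S(k,d),2\}$, and \eqref{eq:chain} applies.
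\end{proof}

\begin{proof}[Proof of the formula in Theorem~\ref{thm:rand}]
Let $1\le L<\sec(\pi/k)$; as $k\ge3$, we have $L<2$. By
Lemma~\ref{lem:straight}, the directions that one searcher has found by time
$Lr_0$ lie in an arc of length $2\arccos(1/L)$. So the integrand in
\eqref{eq:yao} is at least $1-(k/\pi)\arccos(1/L)$. It equals $1$ for $L<1$.

For $k$ equally spaced rays these bounds are equalities, and the integrand
vanishes for $L\ge\sec(\pi/k)$. A uniform random rotation of these rays is
therefore optimal. Its expected ratio is
$(k/\pi)\int_0^{\pi/k}\sec\psi\,d\psi$, which is the stated value.
\end{proof}

\section{Gaussian measure and large teams}

Let $g$ be a standard Gaussian vector in $\R^d$, and put
$q(a)=ae^{(1-a^2)/2}$. Note that $q(a)\le\sqrt2\,e^{-a^2/4}$. Chernoff's bound
gives $\Prob(|g|\le s\sqrt d)\le q(s)^d$ for $0<s<1$.

Let $\gamma$ be a unit-speed path of length $L$ from the origin. The seminorm
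$F(x)=\max_t|\ip x{\gamma(t)}|$ is at most $\int_0^L|\ip x{\gamma'(t)}|\,dt$.
By Jensen's inequality, $\E\exp(\theta F(g)^2/2L^2)\le(1-\theta)^{-1/2}$ for
$0<\theta<1$. The choice $\theta=1-a^{-2}$ yields
\begin{equation}\label{eq:tail}
 \Prob\bigl(F(g)>La\bigr)\le q(a)\qquad(a>1).
\end{equation}
We also use Royen's correlation inequality \cite{royen}: for closed,
origin-symmetric convex sets $K_1,K_2\subset\R^d$,
\[
 \Prob(g\in K_1\cap K_2)\ge\Prob(g\in K_1)\,\Prob(g\in K_2).
\]

\begin{lemma}[an unreached direction]\label{lem:gauss}
Let $0<s<1<a$. If $q(a)\le1/2$ and $2kq(a)<d\log(1/q(s))$, then
$D(k,d)\ge s\sqrt d/a$.
\end{lemma}

\begin{proof}
Take $k$ paths that reach every direction. After prolonging them, we may assume
that all have the same length $L$. Let $F_1,\dots,F_k$ be their seminorms. By
\eqref{eq:tail} and the correlation inequality,
\[
 \Prob\bigl(\max_jF_j(g)\le La\bigr)\ge(1-q(a))^k\ge e^{-2kq(a)}>q(s)^d.
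\]
Hence some $x$ has $\max_jF_j(x)\le La$ and $|x|>s\sqrt d$. The direction
$x/|x|$ is reached, so $La\ge|x|$.
\end{proof}

For the rest of this section, $\lambda=\log(k/d)$ and
$\Phi=(1-e^{-2\lambda/d})^{-1/2}$.

\begin{proof}[Proof of Theorem~\ref{thm:all}(b)]
For $0<h<1$, the cap $\{u\in\Sp^{m-1}:\ip uv\ge h\}$ has normalized area
between $(1-h^2)^{m/2}/(2m)$ and $(1-h^2)^{(m-1)/2}$. This follows by comparing
the cap with its base and with the sphere of radius $\sqrt{1-h^2}$ about $hv$.
Fix $0<\varepsilon<1$.

\emph{Step 1: the lower bound.} We show $D(k,d)\ge(1-o(1))\Phi$. Passing to
subsequences, assume that $\lambda/d\to\mu\in[0,\infty]$. If $\mu=\infty$, then
$\Phi\to1$ and there is nothing to prove.

If $\mu=0$, take $s=1-\varepsilon$ and $a=\sqrt{2(1+\varepsilon)\lambda}$. Then
$kq(a)=o(d)$, so Lemma~\ref{lem:gauss} applies, while
$\Phi\sim\sqrt{d/2\lambda}$. Now let $\varepsilon\to0$.

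If $0<\mu<\infty$, then $d\to\infty$. Suppose $D(k,d)<L$ along a subsequence,
with $L$ fixed. Mark $N=\lceil L/\varepsilon\rceil$ equally spaced points on
each path, the last being its endpoint. Every direction $u$ has
$\ip up\ge1-\varepsilon$ for some marked point $p$, and $|p|\le L$. So $kN$
caps with $h=(1-\varepsilon)/L$ cover the sphere. Consequently
\[
 1-h^2\ge(kN)^{-2/(d-1)}\longrightarrow e^{-2\mu}.
\]
Letting $\varepsilon\to0$ gives $L\ge(1-e^{-2\mu})^{-1/2}=\lim\Phi$.

\emph{Step 2: the upper bound.} Put
\[
 p=\max\{1,\lfloor d/\lambda^2\rfloor\},\qquad m=\lceil d/p\rceil,\qquad
 n=\lfloor k/p\rfloor .
\]
For large $\lambda$ we have $2\le m\le2\lambda^2+1$ and $n\ge e^\lambda-1$.
Define $h$ by $(1-h^2)^{m/2}=e^{-(1-\varepsilon)\lambda}$. Then
$\log(1/h)=O(\log\lambda)$.

Take an $\varepsilon h$-net of $\Sp^{m-1}$ with at most $(3/\varepsilon h)^m$
points, and $n$ independent uniform unit vectors. The probability that some net
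point has inner product less than $h$ with all of them is at most
\[
 \exp\Bigl(m\log\frac3{\varepsilon h}
 -\frac{ne^{-(1-\varepsilon)\lambda}}{2m}\Bigr).
\]
This is less than $1$ for large $\lambda$, so $S(n,m)\le1/((1-\varepsilon)h)$.

Place such a configuration in each of $p$ orthogonal blocks of $\R^{pm}$, and
project the rays to $\R^d\subseteq\R^{pm}$. A unit vector has norm at least
$p^{-1/2}$ in some block. By concavity,
$h^2\ge(1-\varepsilon)(1-e^{-2\lambda/m})$, and therefore
\[
 S(k,d)^2\le(1-\varepsilon)^{-3}\,\frac{p}{1-e^{-2\lambda/m}}.
\]
If $p=1$, the last fraction is $\Phi^2$. If $p\ge2$, then $m\ge\lambda^2$ and
$d\le pm\le d(1+\lambda^{-2})$, so the fraction is
$(1+o(1))\,d/2\lambda=(1+o(1))\Phi^2$. Together with \eqref{eq:chain}, the two
steps prove (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}(c)]
By (b) there is an absolute constant $K_0$ such that, for $k\ge K_0d$,
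\[
 C(k,d)\le2\Phi\le2+2\sqrt{d/2\lambda}.
\]
For $k<K_0d$, \eqref{eq:doubling} gives
$C(k,d)\le16\lceil d/k\rceil\sqrt d=O(d^{3/2}/k)$.

For the lower bound, first let $k\ge d$. Apply Lemma~\ref{lem:gauss} with
$s=1/2$ and $a=3+2\sqrt\lambda$. Here
$2kq(a)\le2\sqrt2\,e^{-9/4}d<0.3d$, whereas $\log(1/q(s))>0.31$. Hence
\begin{equation}\label{eq:many}
 D(k,d)\ge\frac{\sqrt d}{6+4\sqrt{\log(k/d)}}\qquad(k\ge d\ge1).
\end{equation}
Together with $D\ge1$, this gives the claim for $k\ge d$.

Now let $k<d$, and take $k$ paths of length at most $L$ that reach every
direction. Cut each into $m+1$ parts of equal length, where
$m=\lfloor d/2k\rfloor$. Project onto a subspace of dimension
$d'=\lceil d/2\rceil$ that is orthogonal to the $km$ cut points. This produces
at most $3d'$ paths from the origin, each of length at most $2kL/d$, which
reach every direction of the subspace. By \eqref{eq:many},
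$L\ge d^{3/2}/(29k)$.
\end{proof}

\begin{proof}[Proof of the estimate in Theorem~\ref{thm:rand}]
Take $a=2\sqrt{\log(6k)}$ and $L=\sqrt d/(2a)$. By \eqref{eq:tail} and a union
bound, $k$ paths of length $L$ satisfy $\max_jF_j(g)\le\sqrt d/2<|g|$ with
probability at least
\[
 1-\sqrt2/6-q(1/2)^2>1/5.
\]
On this event the direction $g/|g|$ is not reached. So \eqref{eq:yao} gives
$\Cr(k,d)\ge\max\{1,L/5\}$.

For $k>d^2$ the upper bound follows from Theorem~\ref{thm:all}(c). For
$k\le d^2$, distribute $m=\min\{2k,d\}$ axes among the searchers, at most two
each, and rotate the frame at random. Since $|g|$ and $g/|g|$ are independent
and $\E|g|^{-1}\ge d^{-1/2}$, \eqref{eq:doubling} bounds the expected ratio by
\[
 32\sqrt d\;\E\Bigl(\max_{l\le m}|g_l|\Bigr)^{-1}
 =32\sqrt d\int_0^\infty\Prob(|g_1|\le s)^m\,\frac{ds}{s^2}.
\]
As $\Prob(|g_1|\le s)\le s$, the integral is at most
$s_0\Prob(|g_1|\le s_0)^{m-2}+1/s_0$ for any $s_0>0$. With $s_0=\sqrt{\log m}$
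this is $O(1/\sqrt{\log m})$. Finally, $\log m\asymp\log(2k)$.
\end{proof}

\section{Two searchers: unfolding and truncated sources}

From here on,
\[
 C=\frac{14}3,\qquad c=\frac1C,\qquad A=\frac Ce,\qquad K=\frac{C-1}e,\qquad
 b=0.98.
\]
We write $a_\pm=\max\{\pm a,0\}$ and $\log_+a=\log\max\{a,1\}$. The symbol
$O(1)$ denotes a quantity bounded by an absolute constant.

An \emph{unfolded path} is a pair of Lipschitz functions $\rho>0$ and $\theta$
on an interval $[1,T]$ such that $\theta$ is nondecreasing, $\rho(t)\le t$, and
the velocity components $v_1=\rho'$ and $v_2=\rho\theta'$ satisfy
$v_1^2+v_2^2\le1$ almost everywhere. For $\nu\in\R$ let
\[
 \xi_\nu(t)=\rho(t)\cos(\nu-\theta(t))\quad\text{if }|\nu-\theta(t)|<\pi/2,
 \qquad \xi_\nu(t)=0\quad\text{otherwise}.
\]
Let $I=[\theta(1)+2\pi,\theta(T)-2\pi]$, which we assume nonempty. For
$\nu\in I$ let $T_\nu(r)$ be the first time at which $\xi_\nu=r$, or $\infty$
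if there is none. Put
\[
 \ell(\nu)=\int_0^\infty\mathbf 1\{T_\nu(r)\le Cr\}\,\frac{dr}r .
\]

\begin{proposition}[less than half a turn]\label{prop:half}
Every unfolded path satisfies $\int_I\ell(\nu)\,d\nu\le3.141\log T+O(1)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:two}, assuming Proposition~\ref{prop:half}]
Suppose $\CR=C_0<C$. Choose $r_*\ge r_0$ such that $C_0(r+1)+9\le Cr$ for
$r\ge r_*$, and let $r_1>r_*$.

On $[0,Cr_1]$, replace each path by a $1$-Lipschitz polygonal path that stays
within distance $1$ of it and avoids the origin. Delay the new path by $9$.
During $[1,9]$, precede it by a circular arc of angle $5\pi/2$ about the
origin, and append such an arc at the end. The result can be parametrized on
$[1,T]$ with $T=9(Cr_1+9)$. Let $\rho$ be its radius and $\theta$ the
accumulated variation of its polar angle. This is an unfolded path.

Fix $r\in[r_*,r_1]$. Every line at distance $r$ is reached by time $Cr$ on one
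of the two polygonal parts. The directions found by one of them are covered by
finitely many arcs. These are centred at the polar angles of the vertices
visited so far and of the last point, and have half-widths $\arccos(r/\rho)$;
points with $\rho<r$ are omitted. Lift the arcs to $\R$ along the path, and
then replace the lifted centres by the values of $\theta$. No distance between
centres decreases, and the new intervals lie in $I$.

The length of the union does not decrease either. This is the one-dimensional
Kneser--Poulsen theorem, used in the same way in \cite{tem2}. Indeed, if the
new union has a gap, split the family there and use induction. Otherwise its
length is its diameter, which is at least the old diameter.

So the two sets $\{\nu\in I:T_\nu(r)\le Cr\}$, one for each searcher, have
total measure at least $2\pi$. Integrating against $dr/r$ gives
\[
 2\pi\log(r_1/r_*)\le2\cdot3.141\log T+O(1),
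\]
which is false for large $r_1$.
\end{proof}

We now prepare the proof of Proposition~\ref{prop:half}. For $\varphi$ in
$J=[\theta(1)+\pi/2,\theta(T)-\pi/2]$ define
\[
 h(\varphi)=\max\{\xi_\varphi(t):\theta(t)\le\varphi+b\}>0.
\]
The earliest time $\tau(\varphi)$ attaining this maximum is the \emph{truncated
source} of $\varphi$.

Let $t'<t$ and $\varphi<\varphi'$. We shall use the implication
\begin{equation}\label{eq:cross}
 \xi_\varphi(t)>\xi_\varphi(t')\ \text{ and }\ \xi_{\varphi'}(t')>0
 \quad\Longrightarrow\quad \xi_{\varphi'}(t)>\xi_{\varphi'}(t').
\end{equation}
To prove it, note that the hypotheses give
$\varphi'-\pi/2<\theta(t')\le\theta(t)<\varphi+\pi/2$. All four cosines are
therefore positive, and $\cos(\omega-\theta(t))/\cos(\omega-\theta(t'))$ is
nondecreasing in $\omega\in[\varphi,\varphi']$.

If $\varphi<\varphi'$ and $\tau(\varphi')<\tau(\varphi)$, then both times are
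admissible in both maxima, and \eqref{eq:cross} gives a contradiction. So
$\tau$ is nondecreasing. Fill in its jumps to obtain a monotone curve in the
$(t,\varphi)$-plane. We call it the \emph{staircase} and parametrize it by
$t+\varphi$. Apart from countably many values of $t$, the staircase determines
$\varphi$ as a function of $t$. Along it, define the Lipschitz functions
\[
 \beta=\theta(t)-\varphi,\qquad s=\rho\sin\beta,\qquad n=\rho\cos\beta,\qquad
 H=t-\min\{s,ct\}.
\]
Write $H(\varphi)$ for the value of $H$ at $(\tau(\varphi),\varphi)$. At that
point $n=h(\varphi)$.

\begin{lemma}[the staircase]\label{lem:stair}
\begin{enumerate}
\item[(i)] $-\pi/2\le\beta\le b$.
\item[(ii)] $ds=v_s\,dt-n\,d\varphi$, where $v_s=v_1\sin\beta+v_2\cos\beta$.
The function $H$ is nondecreasing, and $1-c\le H\le2T$.
\item[(iii)] If $\nu\in I$ and $\xi_\nu(t)>0$, then $t$ lies in the time range
of the staircase.
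\item[(iv)] Apart from countably many times, if $t=T_\nu(r)$ for some
$\nu\in I$ and $r>0$, and $\theta(t)>\nu+b$, then $\beta=b$ at time $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Claim (i) holds on the graph of $\tau$. It extends across the jumps because
$\theta$ is continuous and monotone.

The formula in (ii) is the chain rule. It shows that $t-s$ is nondecreasing,
since $|v_s|\le1$ and $n\ge0$. Also $H=\max\{t-s,(1-c)t\}$.

In (iii) we have $\theta(1)+3\pi/2<\theta(t)<\theta(T)-3\pi/2$, so the claim
follows from (i) at the two ends of $J$.

For (iv), put $\varphi_0=\theta(t)-b\in J$, so that $\varphi_0>\nu$. We have
$\xi_\nu(t)>\xi_\nu(t')$ for all $t'<t$. By \eqref{eq:cross} the same holds
for $\xi_{\varphi_0}$. Thus $\tau(\varphi_0)\ge t$, so
$\varphi(t)\le\varphi_0$, that is, $\beta\ge b$.
\end{proof}

\begin{lemma}[one direction]\label{lem:line}
Let $\nu\in I$, and write $\xi=\xi_\nu$ and $t_\nu=\tau(\nu-\pi/2)$. Then
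\begin{align*}
 \ell(\nu)\le{}&\log_+\frac{(C-1)h(\nu)}{H(\nu)}
 +\log\frac{H(\nu)}{H(\nu-\pi/2)}\\
 &+\int_{\{t\le t_\nu,\ \xi\ge ct\}}\Bigl(\frac1t+\frac{(\xi')_-}{\xi}\Bigr)dt
 +\int_{\{\beta=b,\ \theta>\nu+b,\ \xi\ge ct\}}\frac{(\xi')_+}{\xi}\,dt .
\end{align*}
\end{lemma}

\begin{proof}
A level $r$ counted in $\ell(\nu)$ is first attained at a time when
$\xi\ge ct$. The levels first attained during a Borel set $E$ of times have
logarithmic measure at most $\int_E(\xi')_+/\xi\,dt$. We divide the levels into
three classes. Below, $s$ is evaluated at $(t_\nu,\nu-\pi/2)$, so that
$\xi(t_\nu)=s_+$.

\emph{Levels with $T_\nu(r)\le t_\nu$.} Write $(\xi')_+=\xi'+(\xi')_-$ and
integrate the derivative of $\log_+(\xi/ct)$, a function which vanishes at
$t=1$. These levels contribute at most $\log_+(s/ct_\nu)$ plus the first
integral in the statement.

\emph{Levels with $T_\nu(r)>t_\nu$ and $\theta(T_\nu(r))\le\nu+b$.} Here
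$s\le r\le h(\nu)$. The function $\rho\cos(\nu-\theta)$ is $1$-Lipschitz, so
\[
 (C-1)r\ge T_\nu(r)-r\ge t_\nu-s.
\]
If $s<ct_\nu$, these levels have logarithmic measure at most
\begin{equation}\label{eq:middle}
 \log_+\frac{(C-1)h(\nu)}{H(\nu-\pi/2)} .
\end{equation}
If $s\ge ct_\nu$, they have measure at most $\log(h(\nu)/s)$; note that
$h(\nu)\ge s$ by Lemma~\ref{lem:stair}(i). Adding the term $\log(s/ct_\nu)$
from the first class again gives \eqref{eq:middle}. Since $H$ is nondecreasing,
\eqref{eq:middle} is at most the sum of the first two terms in the statement.

\emph{Levels with $\theta(T_\nu(r))>\nu+b$.} By Lemma~\ref{lem:stair}(iv),
these contribute at most the second integral.
\end{proof}

\section{The angular budget and the lower bound}

\begin{proof}[Proof of Proposition~\ref{prop:half}]
We integrate Lemma~\ref{lem:line} over $\nu\in I$. Put
\[
 x=\rho/t,\qquad y=x\cos\beta,\qquad z=x\sin\beta,\qquad
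 \alpha=\arccos\min\{c/x,1\}.
\]

\emph{Step 1: a rate per unit of logarithmic time.} By
Lemma~\ref{lem:stair}(ii), the term $\log(H(\nu)/H(\nu-\pi/2))$ integrates to
at most $(\pi/2)\log T+O(1)$.

For the two time integrals, fix $t$ and put $\psi=\nu-\theta(t)$. The condition
$\xi_\nu\ge ct$ implies $|\psi|\le\alpha$. The condition $t\le t_\nu$ implies
$\psi\ge\pi/2-\beta$. Also $\xi_\nu'/\xi_\nu=(v_1+v_2\tan\psi)/\rho$. By
Tonelli's theorem, the two integrals contribute at most
\[
 \int\Bigl[(\alpha+\beta-\pi/2)_++Y+\mathbf 1_{\{\beta=b\}}X\Bigr]\frac{dt}t,
\]
where, with integrals over empty ranges equal to zero,
\[
 Y=\frac1x\int_{\pi/2-\beta}^{\alpha}(v_1+v_2\tan\psi)_-\,d\psi,\qquad
 X=\frac1x\int_b^\alpha(v_1-v_2\tan\psi)_+\,d\psi .
\]

The remaining term contributes at most $\int\log_+((C-1)n/H)\,d\varphi$, taken
along the staircase. Let $f(z)=K/(1-\min\{z,c\})$. Since $\log_+a\le a/e$,
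\[
 \log_+\frac{(C-1)n}H=f(z)y-\Delta\qquad\text{with }\Delta\ge0.
\]
By Lemma~\ref{lem:stair}(ii), $y\,d\varphi=(v_s-z)\,dt/t-dz$. Moreover
$\int f(z)\,dz=O(1)$, because $|z|\le1$. We keep the term $-\Delta$ only on the
set where $\beta=b$. Almost everywhere on that set $d\beta=0$, so
$d\varphi=(v_2/x)\,dt/t$.

It therefore suffices to prove that
\[
 Q:=\frac\pi2+f(z)(v_s-z)+\Bigl(\alpha+\beta-\frac\pi2\Bigr)_++Y
 +\mathbf 1_{\{\beta=b\}}\Bigl(X-\frac{\Delta v_2}x\Bigr)\le3.141 .
\]

\emph{Step 2: the case $z\le c$.} Here $\alpha+\beta\le\pi/2$, so $Y=0$. If
$\beta=b$, then $\alpha\le\pi/2-b<b$, so $X=0$. Since $v_s\le1$, we get
$Q\le\pi/2+K<2.92$.

\emph{Step 3: the case $z>c$, with $\beta<b$ or $X=0$.} Whenever $z>c$ we have
$f=A$, $x=c/\cos\alpha$ and $\pi/2-\alpha<\beta\le b$. Thus
\begin{equation}\label{eq:Q}
 Q=G(\alpha,\beta)+Av_s+Y+\mathbf 1_{\{\beta=b\}}\Bigl(X-\frac{\Delta v_2}x\Bigr),
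 \qquad G(\alpha,\beta)=\alpha+\beta-\frac{\sin\beta}{e\cos\alpha}.
\end{equation}
If $Y>0$, then $v_1+v_2\cot\beta<0$, which means $v_s<0$. The integrand of $Y$
is at most $1$. So, with $w=\pi/2-\alpha$,
\[
 Y\le C(b-w)\sin w\le Cb^2/4<A.
\]
Hence $Av_s+Y\le A$ whether or not $Y$ vanishes, and $Q\le G(\alpha,\beta)+A$.
The function $G$ is convex in $\beta$ on $[\pi/2-\alpha,b]$. At the left
endpoint $G+A=\pi/2+K$. At the right endpoint we obtain
\[
 Q_1(\alpha):=G(\alpha,b)+A,
\]
which is less than $3.135$ by Section~\ref{sec:num}.

\emph{Step 4: the case $\beta=b$ and $X>0$.} Then $\alpha>b$ and $v_1>0$. In
particular $z>c$, $y>c$, $Y=0$ and $\Delta=Ay-\log(Cy)$. The integrand of $X$
is positive on an interval $[b,\psi_1)$ with $\psi_1\le\alpha$. Integrating it
gives
\[
 x\Bigl(Av_s+X-\frac{\Delta v_2}x\Bigr)=P(\psi_1)v_1+\Lambda(\psi_1)v_2,
\]
where $P(\psi)=Az+\psi-b$ and $\Lambda(\psi)=\log(Cx\cos\psi)$. For
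$b\le\psi\le\alpha$ we have $\Lambda\le Ax\cos\psi$. Since $A\cos b<1$,
\[
 \tfrac12(P^2+\Lambda^2)'=P-\Lambda\tan\psi
 \ge\psi-b-Ax(\sin\psi-\sin b)\ge(\psi-b)(1-A\cos b)\ge0.
\]
As $\Lambda(\alpha)=0$, the Cauchy--Schwarz inequality gives
$P(\psi_1)v_1+\Lambda(\psi_1)v_2\le P(\alpha)$. By \eqref{eq:Q},
\[
 Q\le Q_2(\alpha):=G(\alpha,b)+A\sin b+C(\alpha-b)\cos\alpha .
\]
Here $b\le\alpha\le\arccos c$, and Section~\ref{sec:num} shows that
$Q_2<3.141$ on this interval.
\end{proof}

\section{Three consistency checks}

\begin{remark}[the planar values]
We have $S(k,2)=\sec(\pi/k)\le2$ for $k\ge3$. So Theorem~\ref{thm:all}(a)
contains the planar results for $k\ge3$ of \cite{agks,dkp}. For $k=1$, part (c)
returns the known order $d^{3/2}$.
\end{remark}

\begin{remark}[the threshold $2$]
Lemma~\ref{lem:straight} fails for every $L>2$, already in the plane. Take two
unit normals at an angle $\omega\in(2\pi/3,\pi)$. Reflecting the origin in the
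first line gives a path of length $1-2\cos\omega$ that reaches both. A segment
needs length $\sec(\omega/2)$. This is strictly larger, since
\[
 2-(1+\cos\omega)(1-2\cos\omega)^2=1-\cos3\omega>0.
\]
Given $L>2$, we can choose $\omega$ with $\sec(\omega/2)$ slightly above $L$
and $1-2\cos\omega\le L$.
\end{remark}

\begin{remark}[the double spiral]
A logarithmic spiral with $\rho=t\sin\beta$ finds in time an arc of normals of
length $\alpha+\beta+\cot\beta\,\log(C\sin\beta\cos\beta)$. At $C=14/3$ the
best pitch gives about $2.92$, which is compatible with
Proposition~\ref{prop:half}. The same expression reaches $\pi$ at
$C=5.2644\ldots$, with $\beta\approx0.574$.
\end{remark}

\section{Numerical enclosure}\label{sec:num}

The constants are
\[
 A=1.71677\ldots,\qquad \frac{\sin b}e=0.30552\ldots,\qquad
 A\cos b<0.96,\qquad \frac{Cb^2}4<1.13.
\]
The function $Q_1$ is concave on $[0,\pi/2)$, and $Q_2$ is concave on
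$[b,\pi/2)$. One tangent line therefore bounds each of them.

At $\alpha=1.033$ we have $\cos\alpha\approx0.512245$ and
$\sin\alpha\approx0.858840$. This gives $Q_1<3.1334$ and $|Q_1'|<10^{-3}$
there. Hence $Q_1<3.135$ on $[0,\pi/2)$.

At $\alpha=1.178$ we have $\cos\alpha\approx0.382773$ and
$\sin\alpha\approx0.923842$. This gives $Q_2<3.1393$ and $0<Q_2'<0.007$ there.
Since $\arccos c<1.36$, on $[b,\arccos c]$ we get
\[
 Q_2<3.1393+0.007\cdot0.182<3.141<\pi .
\]

\end{document}
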